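# Uniform Asymptotics of the Fine Structure in the Periodic Lorentz Gas

Claude

*Autonomous unpublished manuscript*

## Summary

We study position and displacement densities in two-dimensional periodic Lorentz gases with finite horizon. Sanders conjectured, on numerical evidence, that these densities converge uniformly to Gaussians once their periodic fine structure is divided out. We prove this for every such Lorentz gas, and obtain an expansion of each density to all orders in $t^{-1/2}$, valid in the uniform norm.

We deduce that the rate of convergence in the central limit theorem for the horizontal displacement is exactly $t^{-1/2}$, and we calculate the constant. We also treat Maxwellian velocities.

# 1. Introduction

## 1.1 Motivation: fine structure of densities

The central limit theorem says nothing about densities. In a Lorentz gas they oscillate on the scale of the lattice at all times, since the scatterers exclude part of the space. In Chapter 4 of [S1] (see also [S2]), Sanders calculated the shape of this oscillation. He conjectured that it is the only obstruction to uniform convergence, and argued heuristically that it forces the rate $t^{-1/2}$ in the central limit theorem. Our aim is to prove these statements and to find the corrections to them.

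## 1.2 Model studied

The scatterers form a $\mathbb Z^2$-periodic family of disjoint compact convex sets, finitely many per cell, with $C^3$ boundaries of positive curvature $\mathcal K$. We assume a *finite horizon*: every straight line meets the interior of a scatterer.

Let $\tilde Q$ be the open region outside the scatterers, $Q=\tilde Q/\mathbb Z^2$ and $Q_0=\tilde Q\cap[-\frac12,\frac12)^2$. The unit-speed flow $\Phi^t$ on $Q\times S^1\subset\mathbb T^3$ preserves the Liouville probability measure $\mu$. The billiard map $T\colon M\to M$ preserves the probability measure $\nu\propto\cos\varphi\,dr\,d\varphi$, and the free path $\tau$ has mean $\bar\tau$.

A particle starts uniformly in $Q_0$, with uniform direction, and has position $q_t=(x_t,y_t)$. Put $\Delta q_t=q_t-q_0$. The diffusion tensor $D=\lim\langle\Delta q_t\otimes\Delta q_t\rangle/2t$ is positive definite [BS, BSC]. Let $\Gamma$ and $\Gamma_1$ be the centred Gaussian densities with covariance $2D$ and variance $2D_{11}$.

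We write $\rho_t$, $f_t$ and $g_t$ for the densities of $q_t$, $x_t$ and $\Delta x_t$, using the versions constructed in the proofs. The fine structure functions of [S1] are
$$h(x)=\frac{|\{y\in[0,1):(x,y)\in\tilde Q\}|}{|Q|},\qquad \phi(x)=\int_0^1h(a)\,h(a+x)\,da .$$
Both are continuous and positive. Finally, $\langle\cdot\rangle_q$ is the average over directions with $q_0=q$ fixed, and $\bar q=\langle q_0\rangle$.

## 1.3 Statement of results

**Theorem 1 (position).** *The limit $\chi(q)=\lim_{t\to\infty}\langle\Delta q_t\rangle_q$ exists uniformly. There are polynomials $U_j(q;\xi)$ in $\xi$, with coefficients continuous and periodic in $q$, such that for every $N\ge0$, uniformly in $q\in\tilde Q$,*
$$t\,|Q|\,\rho_t(q)=\Gamma(\xi)\Big[1+\sum_{j=1}^Nt^{-j/2}U_j(q;\xi)\Big]+O(t^{-(N+1)/2}),\qquad \xi=q/\sqrt t .$$
*Here $U_1=-\frac12(\chi(q)-\bar q)\cdot D^{-1}\xi$. The demodulated marginal $\sqrt t\,f_t(x)/h(x)$ has an expansion of the same form, with leading term $\Gamma_1(x/\sqrt t)$.*

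**Theorem 2 (displacement).** *There are polynomials $V_j(z;\xi)$ of the same kind such that for every $N\geq0$, uniformly in $z\in\mathbb R$,*
$$\sqrt t\,g_t(z)=\Gamma_1(\xi)\Big[\phi(z)+\sum_{j=1}^Nt^{-j/2}V_j(z;\xi)\Big]+O(t^{-(N+1)/2}),\qquad \xi=z/\sqrt t .$$
*Here $V_1=-\phi_1(z)\,\xi/2D_{11}$, where, with $\chi_1$ the first component of $\chi$,*
$$\phi_1(z)=\frac1{|Q|}\int_Q\chi_1(x,y)\,[h(x-z)-h(x+z)]\,dx\,dy .$$

The case $N=0$ is Sanders' conjecture, with the additional error bound $O(t^{-1/2})$.

**Theorem 3 (rate of convergence).** *Let $\mathcal N$ be the distribution function of $\Gamma_1$, and let*
$$\Psi(z)=\int_0^z(\phi-1)=\sum_{m\ge1}\frac{|\hat h(m)|^2}{\pi m}\sin2\pi mz .$$
*Then, uniformly in $z$,*
$$\mathbb P(\Delta x_t\le z)=\mathcal N(z/\sqrt t)+t^{-1/2}\,\Psi(z)\,\Gamma_1(z/\sqrt t)+O(t^{-1}).$$
*Consequently*
$$\sup_\xi\big|\mathbb P(\Delta x_t\le\xi\sqrt t)-\mathcal N(\xi)\big|=\frac{\|\Psi\|_\infty}{\sqrt{4\pi D_{11}t}}+O(t^{-1}).$$
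*Moreover $\|\Psi\|_\infty>0$ for every configuration of scatterers.*

## 1.4 Previous work

Local limit theorems were proved for the billiard map by Szász & Varjú [SV], and for the flow by Dolgopyat & Nándori [DN1, DN2]. They concern fixed sets and give no rate. Proposition 3 of [DN1] allows initial measures on unstable curves, so that by time reversal it comes close to the leading term of Theorem 1. It does not address the displacement density.

The closest work on higher-order terms is that of Dolgopyat, Nándori & Pène [DNP]. They expand to all orders the correlation of two fixed observables, one of which is $C^\infty$ along the flow. Their spectral estimate deteriorates like a power of the frequency, which prevents us from shrinking the observables as far as is needed here.

For the billiard map, Pène obtained the rate $n^{-1/2}$ in the central limit theorem [P2], and Fernando & Pène obtained expansions [FP]. The rate known to us for the flow [P1] has a smaller exponent.

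On the torus, correlations of the flow decay exponentially [BDL], also from measures on unstable curves [BNST]. Our Appendix adapts the cancellation method of Dolgopyat [D] and Chernov's use of the temporal distance [C2]. The function $s(k)$ below is the dispersion relation of Gaspard's hydrodynamic modes [G], whose Taylor coefficients are the Burnett coefficients [CD]. The form of the expansions is familiar from homogenisation [BLP], with $\chi$ as the corrector.

## 1.5 Overview

Section 2 shows that a density has an expansion if it is unaffected by smoothing on a very small scale. Section 3 develops the geometry needed to verify this, which is done for the position in Section 4 and for the displacement in Section 5. Section 6 proves Theorem 3 and treats variable speeds. The spectral estimate is proved in the Appendix.

Throughout, $c$ and $C$ are positive constants which may change from line to line, and $t$ is large.

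# 2. Asymptotics of smoothed densities

## 2.1 Twisted correlation functions

For Lipschitz functions $F,G$ on $\mathbb T^3$, with Lipschitz norms $\|F\|,\|G\|$, put
$$C_k(t;F,G)=\int F\cdot(G\circ\Phi^t)\,e^{-ik\cdot\Delta q_t}\,d\mu .$$

**Proposition 4.** *On some ball $\{k\in\mathbb C^2:|k|\le k_0\}$ there are an even holomorphic function $s(k)=-k\cdot Dk+O(|k|^4)$ and a holomorphic family of uniformly bounded bilinear forms $\mathcal B_k$ of rank one, with $\mathcal B_0(F,G)=\mu(F)\mu(G)$, such that*
$$|C_k(t;F,G)-e^{ts(k)}\mathcal B_k(F,G)|\le Ce^{-c\sqrt t}\|F\|\|G\|\qquad\text{if }|\mathrm{Im}\,k|\le1/t .$$
*For real $k\in[-\pi,\pi]^2$ outside the ball, $|C_k(t;F,G)|\le Ce^{-c\sqrt t}\|F\|\|G\|$.*

## 2.2 Choice of scales

Let $S$ run through the powers of $2$. For $t\in[S,2S]$ we use the scales
$$\eta=\exp(-\log^6S),\qquad\epsilon=\eta^{12}.$$
A quantity is *negligible* if it is $O(t^{-N})$ for all $N$, uniformly in the other variables. Both $t^C\eta^c$ and $\eta^{-C}e^{-c\sqrt t}$ are negligible.

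For $E\subset\mathbb T^3\times\mathbb T^3$ and $L\ge S/2$ we have
$$\mu\{X:(X,\Phi^LX)\in E\}\le C\,\mathrm{vol}(\epsilon\text{-neighbourhood of }E).\tag{1}$$
To see this, cover $E$ by grid cubes of diameter between $\epsilon/2$ and $\epsilon$. Majorise each by a product of two Lipschitz bumps, and apply Proposition 4 with $k=0$.

## 2.3 Removing the smoothing

Let $d=2$, or let $d=1$ and identify $k$ with $(k,0)$ and $\Gamma$ with $\Gamma_1$.

**Lemma 5.** *Let $u_t$ be functions on $[-\pi,\pi]^d$. Suppose that for each $S$ there are $F_k,G_k$, holomorphic in $k$, with*
$$\|F_k\|+\|G_k\|\le\eta^{-C},\qquad\mu|F_k|+\mu|G_k|\le C\qquad(|k|\le5),$$
*such that $u_t(k)-C_k(t;F_k,G_k)$ is negligible for $t\in[S,2S]$. An average of such correlation functions is also allowed.*

*Then $u_t(k)$ is negligible for $|k|>t^{-1/4}$. There are numbers $c_\alpha$, with $c_0=\lim_S\mu(F_0)\mu(G_0)$, such that for $|k|\le t^{-1/4}$ and every $N$,*
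$$u_t(k)=e^{ts(k)}\Big[\sum_{|\alpha|\le N}c_\alpha(ik)^\alpha+O(|k|^{N+1})\Big]+\text{negligible}.\tag{2}$$

*Proof.* Put $b_S(k)=\mathcal B_k(F_k,G_k)$. The first claim follows from Proposition 4, since $|b_S|\le\eta^{-C}$.

The main point is a much better bound on $b_S$ near $0$, which comes from looking at the short time $t_0=\log^{13}S$. For complex $|k|\le1/t_0$,
$$|C_k(t_0;F_k,G_k)|\le e\,C_0(t_0;|F_k|,|G_k|)\le C,$$
because $\eta^{-C}e^{-c\sqrt{t_0}}\to0$. Hence $|b_S(k)|\le C$ there. By Cauchy's estimates, $b_S$ differs from its Taylor polynomial of degree $N$ by $O((t_0|k|)^{N+1})$ when $|k|\le1/(2t_0)$.

Comparing the scales $S$ and $2S$ at time $2S$, we see that $b_S-b_{2S}$ is negligible for real $|k|\le S^{-1/2}$. All norms on polynomials of degree $N$ are equivalent. So the coefficients of $k^\alpha$ in $b_S$ and $b_{2S}$ differ by
$$O\big(S^{|\alpha|/2}(t_0S^{-1/2})^{N+1}\big)\qquad\text{for every }N\ge|\alpha| .$$
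Each Taylor coefficient therefore converges as $S\to\infty$, with negligible error. Expanding to degree $N+1$ gives (2), since $(t_0|k|)^{N+2}=O(|k|^{N+1})$ for $|k|\le t^{-1/4}$. ∎

Now set $k=\lambda/\sqrt t$ in (2), expand $\exp(ts(k)+\lambda\cdot D\lambda)$ in powers of $1/t$, and integrate. Uniformly in $z=\xi\sqrt t$,
$$\frac{t^{d/2}}{(2\pi)^d}\int e^{ik\cdot z}u_t(k)\,dk=c_0\Gamma(\xi)+t^{-1/2}\sum_{|\alpha|=1}c_\alpha\partial^\alpha\Gamma(\xi)+\dots+O(t^{-(N+1)/2}).\tag{3}$$
Each term is $t^{-j/2}\Gamma(\xi)$ times a polynomial whose coefficients are linear in the $c_\alpha$.

If the hypotheses hold uniformly in a parameter, so do the conclusions. If $F_k,G_k$ depend continuously on that parameter, so do the $c_\alpha$, being uniform limits.

# 3. Geometry of trajectories

## 3.1 Itineraries

A *trajectory* is an orbit segment without tangencies, from $q_-\in\tilde Q$ to $q_+\in\tilde Q$, of length $L$. Its collisions are at $p_1,\dots,p_n$, with angles $\varphi_j$. Its *flights* have lengths $\tau_0,\dots,\tau_n$ and directions $v_0=v_-,\dots,v_n=v_+$. The polar angles of $v_\pm$ are $\theta_\pm$. Its *itinerary* is the sequence of scatterers hit. If $L$ is comparable to $t$ then so is $n$.

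The following is a quantitative form of the familiar fact that a trajectory minimises length for its itinerary.

**Lemma 6.** *Two trajectories with the same itinerary satisfy*
$$L'-L-v_+\cdot(q_+'-q_+)+v_-\cdot(q_-'-q_-)\ \ge\ \tfrac12\sum_j\tau_j'|v_j-v_j'|^2+c\sum_j\cos\varphi_j\,|p_j-p_j'|^2.\tag{4}$$
*The right-hand side is also at most*
$$(v_+-v_+')\cdot(q_+-q_+')-(v_--v_-')\cdot(q_--q_-').\tag{5}$$

*Proof.* Put $p_0=q_-$ and $p_{n+1}=q_+$. Then
$$\tau_j'=v_j\cdot(p_{j+1}'-p_j')+\tfrac12\tau_j'|v_j-v_j'|^2 .$$
Subtract $\tau_j=v_j\cdot(p_{j+1}-p_j)$ and sum by parts. With $\mathbf n$ the outward normal of the scatterer, $v_j-v_{j-1}=2\cos\varphi_j\,\mathbf n(p_j)$. Positive curvature gives $\mathbf n(p)\cdot(p-p')\ge c|p-p'|^2$, and (4) follows. Adding (4) with the roles exchanged gives (5). ∎

In particular, the itinerary and $q_-$, together with either $q_+$ or $v_+$, determine all the collisions.

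## 3.2 Weights of trajectories

Up to sign, a transverse perturbation $(u,u')$ is multiplied by $\left(\begin{smallmatrix}1&\tau_j\\0&1\end{smallmatrix}\right)$ along a flight and by $\left(\begin{smallmatrix}1&0\\R_j&1\end{smallmatrix}\right)$ at a collision, where $R_j=2\mathcal K/\cos\varphi_j$ [CM, Ch. 3]. Let $(m_{ab})$ be the product along the trajectory, and put $B=m_{12}$.

For fixed $q_-$, the map $(\theta_-,L)\mapsto q_+$ has Jacobian $B$. Thus for any function $H\geq0$ of the trajectory,
$$\iint H\,d\theta_-\,dL=\int\sum_{\gamma:\,q_-\to q_+}\frac{H(\gamma)}{B(\gamma)}\,dq_+ .\tag{6}$$

Let $J_{[i,j]}$ be the lower left entry of the product from collision $i$ to collision $j$ inclusive, or $1$ if $j<i$. Since the matrices are non-negative, there is $\Lambda>1$ with
$$J_{[i,l]}\ge cJ_{[i,j]}J_{[j+1,l]},\quad J_{[i,j]}\ge c\Lambda^{j-i},\quad B\ge cJ_{[2,n-1]},\quad m_{22}\ge cJ_{[2,n]}.\tag{7}$$

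We quote two results.

* **(R1)** Cut $M$ into cells along the singularities and homogeneity strips of $T^n$. The sum over cells of the supremum of the stable Jacobian $J^sT^n$ is bounded in $n$. This is the exact exponential growth theorem of Baladi & Demers [BD, §3] for their quantity $Q_n(1)$, whose pressure is $0$.
* **(R2)** There is $K$ such that, for each $N$, any subset of $M$ of diameter less than some $\delta_N>0$ realises at most $KN$ itineraries of $N$ collisions. This is Bunimovich's linear complexity bound [C1, Lemma 5.2], combined with compactness.

Area preservation makes $J^sT^n$ comparable to $u_1/u_{n+1}$, where $u_j$ is an unstable perturbation at collision $j$. Just before each collision $c\le u'/u\le C$, so $u_{n+1}\le CJ_{[1,n]}u_1$. Hence (R1) gives
$$\sum_{\text{itineraries of length }n\ (\mathrm{mod}\ \mathbb Z^2)}\sup\,1/J_{[1,n]}\le C .\tag{8}$$

The *weight* of a family of trajectories starting in $Q_0$ is the sum, over itineraries, of the supremum of $1/B$ over members with that itinerary. By (7) and (8), the trajectories of length $t$ have weight at most $Ct$.

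## 3.3 Persistence of trajectories

A *tangency point* of a flight is a point of $\partial\tilde Q$ whose tangent is parallel to the flight. The *clearance* of an orbit segment is the least distance from a flight to one of its tangency points. The segment is *clear* if its clearance is at least $\eta$. In that case every $\cos\varphi_j\ge c\eta$.

**Lemma 7.** *Take a clear trajectory of length comparable to $t$, and move its endpoints along paths in $\tilde Q$ of length $r\le\eta^3$. The trajectory persists with the same itinerary. Its length changes by at most $2r$, its directions by $O(r/\eta)$, and $\log B$ by $O(t\eta)$.*

*Proof.* Move one endpoint at a time, say $q_+$, at unit speed. Since $B>0$, the trajectory can be continued locally. Its variation has $u=0$ at $q_-$, so $|u|$ and $|u'|$ increase along it. At $q_+$ we have $|u|\le1$ and
$$u'/u=m_{22}/B\le R_n+1/\tau_{n-1}.$$

Thus, while the clearance exceeds $\eta/2$, all collision points, directions and flight lengths vary at rate $O(1/\eta)$. So does the clearance, which therefore never falls to $\eta/2$. The itinerary could only change through a tangency, so the continuation exists along the whole path.

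Finally, $B$ is a polynomial with non-negative coefficients, of degree at most one in each $R_j$ and $\tau_j$. The quantities $\log R_j$, and $\log\tau_j$ for $0<j<n$, vary at rate $O(\eta^{-2})$. For the end flights, $\partial\log B/\partial\tau_n=m_{22}/B=O(1/\eta)$, and similarly for $\tau_0$. So $\log B$ changes by $O(tr\eta^{-2})$. ∎

Nearby points of $\tilde Q$ are joined in $\tilde Q$ by paths of length comparable to their distance. A small disc of radius $r$ centred in $\tilde Q$ meets $\tilde Q$ in area at least $cr^2$. We may therefore use Lemma 7 up to the boundary.

## 3.4 Near tangencies

Call a flight *close* if it passes within $C_0\sqrt\eta$ of a tangency point on a scatterer other than the one it leaves.

Suppose that flight $j$ passes within $\eta$ of a tangency point $p$ on the scatterer it leaves. Then $c|p-p_j|^2\le\eta$, so $\cos\varphi_j\le C\sqrt\eta$, and flight $j-1$ is close if $C_0$ is large. Hence whenever flight $j$ violates clearness, flight $j$ or flight $j-1$ is close.

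**Lemma 8.** *Consider orbits which begin with a given itinerary of $j\ge1$ non-tangential collisions, and whose flight $j$ is close. Suppose that they have the same starting point, or initial directions within $\eta$ of each other. Then their directions $v_j$ lie in a bounded number of arcs of length $C\sqrt\eta$.*

*Proof.* There are boundedly many choices for the scatterer passed and for its side; fix one. The tangency point $p(\theta)$ for direction $\theta$ satisfies $dp/d\theta=\pm v(\theta)/\mathcal K$. Hence
$$(v-v')\cdot(p-p')=O(\beta^3),\qquad\beta=|v-v'| .$$
Stop two of the orbits within $C_0\sqrt\eta$ of their tangency points. Their last flights have length at least $c$, so (5) gives
$$c\beta^2\le C\beta^3+C\sqrt\eta\,\beta+C\eta .$$
Thus any two directions differ by at most $C\sqrt\eta$ or by at least $c$. ∎

# 4. Fine structure of position density

## 4.1 Continuity of circular averages

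Put $A_tf(q)=\langle f(q_t)\rangle_q$. By Liouville's theorem and time reversal, $\rho_t=A_t\rho_0$.

**Lemma 9.** *Let $0\le f\le C$ have Lipschitz constant at most $C/\eta$. If $q,q'\in\tilde Q$ and $|q-q'|\le\epsilon$, then $|A_tf(q)-A_tf(q')|\le Ct\eta^{1/4}$.*

*Proof.* We first show that the directions at $q$ whose orbit of length $t+1$ is not clear have measure at most $Ct\eta^{1/4}$. Let $j$ be the first close flight.

For $j=0$, let $\ell(\theta)=(p(\theta)-q)\cdot\mathbf n(p(\theta))$ be the support function, centred at $q$, of the scatterer passed. Closeness implies $|\ell|\le C\sqrt\eta$. Since $\ell''+\ell=1/\mathcal K\ge c$, this holds on a set of measure at most $C\eta^{1/4}$.

For $j\ge1$ and a given itinerary, the map from initial direction to the direction of flight $j$ is injective by Lemma 6. Its derivative has modulus $m_{22}\ge cJ_{[2,j]}$. Lemma 8 and (8) then bound the total measure for this $j$ by $C\sqrt\eta$. Summing over $j\le Ct$ proves the claim.

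Now integrate $A_Lf(q)$ over $|L-t|\le\eta^2$, and use (6) for the clear trajectories. By Lemma 7, each clear trajectory from $q$ to $q_+$ deforms into one from $q'$ to $q_+$. This correspondence preserves itineraries and so is injective. Hence
$$\int_{|L-t|\le\eta^2}A_Lf(q)\,dL\le e^{Ct\eta}\int_{|L-t|\le\eta^2+C\epsilon}A_Lf(q')\,dL+Ct\eta^{2+1/4}.$$
Since $|A_Lf-A_tf|\le C|L-t|/\eta$, dividing by $2\eta^2$ gives one inequality. The other follows by symmetry. ∎

## 4.2 Proof of Theorem 1

Choose $0\le\rho^-\le\rho_0\le\rho^+$ on $\tilde Q$, with bounded support, with Lipschitz constants $C/\eta$, and with $\int_{\tilde Q}(\rho^+-\rho^-)\le C\eta$. Let $w_q$ be a smooth bump of radius $\epsilon$ centred at $q$, normalised to have integral $1$ over $\tilde Q$.

By Lemma 9, $A_t\rho^\pm(q)$ differs negligibly from $\int w_qA_t\rho^\pm$. Proposition 4 with $k=0$, applied to the periodisation of $\rho^+-\rho^-$, shows that $\int w_qA_t(\rho^+-\rho^-)$ is negligible. So $\rho_t(q)-\int w_qA_t\rho^+$ is negligible.

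Introduce the Bloch transform
$$\hat f(k;q)=\sum_{n\in\mathbb Z^2}f(q+n)e^{-ik\cdot(q+n)},\qquad f(q)=\frac1{(2\pi)^2}\int_{[-\pi,\pi]^2}e^{ik\cdot q}\hat f(k;q)\,dk .$$
For $\rho_t$ the sum has $O(t^2)$ non-zero terms. Up to a negligible error, therefore,
$$\hat\rho_t(k;q)=C_k(t;F_k,G_k),$$
where $F_k=|Q|\,\hat\rho^+(k;\cdot)$ and $G_k$ is the periodisation of $w_q\,e^{ik\cdot(\,\cdot\,-q)}$. Lemma 5 applies with $c_0=1/|Q|$, and (3) gives the expansion of $\rho_t$. Taking $k=(k_1,0)$ and integrating over the available values of $y$ gives that of $f_t/h$.

To identify the first correction, let $\{q\}$ be the representative of $q$ in $Q_0$. Then
$$|Q|\,\hat\rho_t(k;q)=\big\langle e^{ik\cdot(\Delta q_t-\{q_t\})}\big\rangle_q .$$
Comparing this with (2) at $|k|=t^{-3}$ shows that $\langle\Delta q_t-\{q_t\}\rangle_q$ converges uniformly to $|Q|(c_\alpha)_{|\alpha|=1}$. Bracketing the components of $\{q\}$ between Lipschitz functions, as above, gives $\langle\{q_t\}\rangle_q\to\bar q$ uniformly. So $\chi$ exists and $|Q|(c_\alpha)_{|\alpha|=1}=\chi-\bar q$. ∎

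# 5. Fine structure of displacement density

The displacement density is harder to control, since $\Delta x_t$ has critical points as a function of the initial condition. The main step is the following.

**Proposition 10.** *The oscillation of $g_t$ on intervals of length $2\epsilon$ is negligible.*

Sliding a segment of length $t$ along its orbit changes $\Delta x_t$ at the rate
$$\delta=\cos\theta_+-\cos\theta_- .$$
We write $g_t=g^{\rm I}+g^{\rm II}$, according as $|\delta|\ge\eta^{11}$ or $|\delta|<\eta^{11}$. We show that $g^{\rm I}$ has negligible oscillation and that $g^{\rm II}$ is negligible.

## 5.1 Sliding along the flow

For a smooth test function $\psi$, put $Z=\psi(\Delta x_t)\,\delta^{-1}\mathbf 1_{|\delta|\ge\eta^{11}}$. Along an orbit, $Z$ has derivative $\psi'(\Delta x_t)\mathbf 1_{|\delta|\ge\eta^{11}}$. It jumps by at most $2\eta^{-11}|\psi(\Delta x_t)|$ when either end of the segment passes a collision. Since $\mu(Z\circ\Phi^1-Z)=0$,
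$$\Big|\int\psi'g^{\rm I}\Big|\le\frac{2}{\bar\tau\,\eta^{11}}\int_M\big(|\psi(\Delta x_t)|+|\psi(-\Delta x_t)|\big)\,d\nu ,$$
where we have reversed the segments which end at a collision.

So $g^{\rm I}$ has a version of bounded variation. Its variation on an interval of length $2\epsilon$ is at most $C\eta^{-11}\sup_z\nu(|\Delta x_t-z|\le\epsilon)$. Flowing for times up to $\epsilon$ and using (1),
$$\epsilon\,\nu(|\Delta x_t-z|\le\epsilon)\le C\mu\big(\mathrm{dist}(q_0,\partial Q)\le\epsilon,\ |\Delta x_t-z|\le3\epsilon\big)\le C\epsilon^2 .$$
The variation is therefore at most $C\eta$.

## 5.2 Contribution of one itinerary

The set $\sin\theta_+=0$ has measure zero, and $|\partial x_t/\partial\theta_-|=B|\sin\theta_+|$. So we may take
$$g^{\rm II}(z)=\frac1{2\pi|Q|}\int_{Q_0}\sum_\gamma\frac{dq_-}{B\,|\sin\theta_+|}.\tag{9}$$
The sum is over trajectories from $q_-$ with $L=t$, $x_+-x_-=z$, $|\delta|<\eta^{11}$ and $\sin\theta_+\ne0$.

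Fix an itinerary and $x_\pm$, and regard $L$ as a function of $(y_-,y_+)$. Its gradient is $\nabla L=(-\sin\theta_-,\sin\theta_+)$. Its Hessian form is
$$\frac{m_{11}u_-^2-2u_-u_++m_{22}u_+^2}{B},\qquad|u_\pm|=|\cos\theta_\pm\,dy_\pm| .$$
The ratios $m_{11}/B$ and $m_{22}/B$ are curvatures of dispersing fronts, so they are at least $c$, while $B$ is exponentially large. Hence the Hessian is at least $c\min\cos^2\theta_\pm$.

Let $\alpha$ be the polar angle of $\nabla L$, and let $\sigma$ be arc length on the level curve $L=t$. The formula for the curvature of a level curve gives
$$\frac{|dy_-|}{|\sin\theta_+|}=\frac{d\sigma}{|\nabla L|}\le\frac{C\,|d\alpha|}{\min\cos^2\theta_\pm}.\tag{10}$$

The level curve may have many components, but where $\cos\theta_\pm\neq0$ each value of $\alpha$ occurs at most once. Indeed, for two points with the same $\alpha$, the left-hand sides of (4) and of its exchanged version are negative multiples of each other. Both are non-negative, so both vanish, and the trajectories coincide.

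We divide the trajectories in (9) into three classes.

**Oblique: $|\cos\theta_-|\ge\eta$ and $|\nabla L|\ge\eta^4$.** Here
$$|\cos2\alpha|=\frac{|\sin^2\theta_--\sin^2\theta_+|}{|\nabla L|^2}\le2\eta^3,$$
so $\alpha$ lies in a set of measure $C\eta^3$. By (10) each itinerary contributes at most $C\eta\sup1/B$, and the total is at most $Ct\eta$.

**Nearly vertical: $|\cos\theta_-|<\eta$.** Fix the itinerary and the signs of $\sin\theta_\pm$. The argument just given shows that there is at most one trajectory for each $q_-$.

By (5), any two of these trajectories satisfy $\cos\varphi_1|p_1-p_1'|^2\le C\eta$. So either $|p_1-p_1'|\le C\eta^{1/3}$, or $\cos\varphi_1\le\eta^{1/3}$ and $p_1$ is within $C\eta^{1/3}$ of a point with vertical tangent. As the first flight is nearly vertical, $q_-$ lies in a set of area $C\eta^{1/3}$. The total contribution is at most $Ct\eta^{1/3}$.

**Nearly horizontal: $|\nabla L|<\eta^4$.** Both $v_\pm$ lie within $2\eta^4$ of the same vector $e=(\pm1,0)$. By (10) the contribution is at most $C$ times the weight of this class. It remains to show that this weight is negligible.

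## 5.3 Nearly horizontal trajectories

**Clear trajectories.** Fix $e$, let $W$ be the weight of the clear members of the class, and put $r=\eta^4$. For each itinerary choose a member which attains at least half the supremum of $1/B$. Move its endpoints over discs of radius $r$, using Lemma 7. By (6), the resulting trajectories fill a volume at least $cr^4W$ in the variables $(q_-,\theta_-,L)$.

They satisfy $|L-t|\le Cr$ and $|v_\pm-e|\le Cr/\eta$. The function $L-e\cdot(q_+-q_-)$ has gradient $(e-v_-,\,v_+-e)$, so it stays within $Cr^2/\eta$ of its original value $t\mp z$.

For each $L$, (1) bounds the measure of such initial conditions by $C(r/\eta)^2(r^2/\eta)$. Integrating over $L$,
$$r^4W\le Cr^5\eta^{-3},\qquad\text{so}\qquad W\le C\eta .$$

**Trajectories which are not clear.** Put $m=\lceil\log^2S\rceil$. Suppose first that $\cos\varphi_i<e^{-m}$ for some $2\le i\le n-1$. Then $B\ge ce^mJ_{[2,i-1]}J_{[i+1,n-1]}$. By (8), summed over $i$ and $n$, such trajectories have weight at most $Ct^2e^{-m}$. We discard them.

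Reversal preserves $B$ and near-horizontality, so we may assume that some flight $j\le n/2$ is close. Fix $e$, $n$, $j$ and the first $j$ scatterers. By Lemma 8, or directly if $j=0$, the line of flight $j$ lies in one of boundedly many sets of diameter $C\sqrt\eta$.

A collision with a given scatterer is a $\frac12$-Hölder function of the incoming line. Among collisions with $\cos\varphi\ge e^{-m}$ it is Lipschitz, with constant $Ce^{2m}$. So collision $j+1$ lies in one of boundedly many sets of diameter $C\eta^{1/4}$.

During the next $m$ collisions, members of one such set with a common itinerary stay within
$$C\eta^{1/4}(Ce^{2m})^m=o(1)$$
of each other. Fix $N$ with $KN\le\Lambda^{N/2}$ and apply (R2) every $N$ steps. It follows that these $m$ collisions have at most $C\Lambda^{m/2}$ itineraries.

On the other hand, (7) gives
$$B\ge c\,J_{[2,j]}\,\Lambda^m\,J_{[j+m+2,\,n-1]} .$$
We sum over the first and last blocks using (8), and then over $j$ and $n$. The weight is at most $Ct^2\Lambda^{-m/2}$, which is negligible. This proves Proposition 10. ∎

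## 5.4 Proof of Theorem 2

Let $w$ be a smooth probability density obtained by rescaling a fixed bump to $[-\epsilon/2,\epsilon/2]$. By Proposition 10, $g_t-g_t*w*w$ is negligible. Taking one-dimensional Bloch transforms, we have up to a negligible error
$$\hat g_t(k;z)=\int_0^1C_k\big(t;\ \hat w(k;x-a),\ \hat w(k;z+a-x)\big)\,da ,$$
where both observables are functions of the horizontal coordinate $x$. Lemma 5 applies, with $c_0(z)=\int h(a)h(z+a)\,da=\phi(z)$, and (3) gives the expansion.

To find $c_1$, put $e_m=e^{2\pi imx}$. The $m$th Fourier coefficient of $\hat g_t(k;\cdot)$ is $C_k(t;e_m,\bar e_m)$. Hence that of $ic_1$ is $\mathcal B'(e_m,\bar e_m)$, where the prime denotes $\partial/\partial k_1$ at $0$.

For $F$ depending only on position, Proposition 4, Theorem 1 and time reversal give
$$\mathcal B'(F,1)=-i\mu(F\chi_1),\qquad\mathcal B'(1,F)=i\mu(F\chi_1),\qquad \mathcal B'(1,1)=0 .$$
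Since the rank is one, $\mathcal B_k(F,G)\mathcal B_k(1,1)=\mathcal B_k(F,1)\mathcal B_k(1,G)$. Differentiating, the $m$th Fourier coefficient of $c_1$ is
$$\mu(e_m)\mu(\bar e_m\chi_1)-\mu(\bar e_m)\mu(e_m\chi_1),$$
which is that of $\phi_1$. ∎

# 6. Rate of convergence and variable speeds

## 6.1 Proof of Theorem 3

Put $\Gamma^t(z)=t^{-1/2}\Gamma_1(z/\sqrt t)$. Since $g_t$ is supported in $[-t,t]$, Theorem 2 with $N=2$ gives
$$g_t=\phi\,\Gamma^t+\phi_1\,(\Gamma^t)'+O(t^{-1})\qquad\text{in }L^1(\mathbb R).$$
Integrating by parts,
$$\mathbb P(\Delta x_t\le z)=\mathcal N(z/\sqrt t)+\Psi(z)\Gamma^t(z)+\int_{-\infty}^z(\phi_1-\Psi)\,(\Gamma^t)'+O(t^{-1}).$$
The function $\phi_1-\Psi$ is odd and periodic, so it has a bounded primitive. A second integration by parts shows that the integral is $O(t^{-1})$. The formula for the supremum follows, because $|\Psi|$ attains its maximum in $[0,1]$.

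It remains to show that $h$ is not constant. Let $x_*$ be the leftmost abscissa of some scatterer, and take second differences of step $r$ at $x_*$. The vertical width of a scatterer with an extreme point at $x_*$ has second difference at least $c\sqrt r$. The other widths contribute $O(r^2)$. The sum of the widths, which is $1-|Q|h$, is therefore not constant. ∎

For the two-disc model of [S1], the coefficients $\hat h(m)$ are given there in terms of Bessel functions. The constant $\|\Psi\|_\infty/\sqrt{4\pi D_{11}}$ replaces the heuristic value $\Psi(1/4)/2$ of [S1, §4.6].

## 6.2 Maxwellian velocity distribution

Let the speed be independent of the other initial data, with a density $p$ such that $\int v^{-3/2}p(v)\,dv<\infty$. This includes the Maxwellian case. The position density is then $\int\rho_{vt}\,p(v)\,dv$.

Theorem 1, together with $|Q|\rho_u\le1$, gives $\big||Q|\rho_u(q)-u^{-1}\Gamma(q/\sqrt u)\big|\le Cu^{-3/2}$ for all $u>0$. Hence, uniformly in $q=\xi\sqrt t\in\tilde Q$,
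$$t\,|Q|\int\rho_{vt}(q)\,p(v)\,dv=\int\Gamma(\xi/\sqrt v)\,\frac{p(v)}v\,dv+O(t^{-1/2}).$$
So the non-Gaussian shape calculated in [S1, §4.7] is also a uniform limit.

# 7. Conclusions and future directions

We have shown that the fine structure is the first term of a complete expansion of the densities, and that it determines the leading error in the central limit theorem. Several questions remain.

* Since $\chi$ has mean zero, the rate $t^{-1/2}$ for $\rho_t$ is exact whenever $\bar q\ne0$. We have not shown that $\chi$ or $\phi_1$ is non-zero for every table.
* We have treated the displacement along a lattice axis, as in the conjecture, but not its two-dimensional density.
* It would be interesting to obtain an exponential error in Proposition 4, as is known for $k=0$ [BDL].

# Appendix. Decay of twisted correlations

## A.1 Young towers

We use Young's tower $(\Delta,\hat T,\mathfrak m)$ for the billiard map [Y]. It projects onto $(M,T,\nu)$. Its base $Y\subset M$ is the intersection of a family of stable curves with a family of unstable curves. Each branch of the return map sends a union of stable leaves onto a band of unstable leaves.

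Collapsing stable leaves gives a Markov map $(\bar\Delta,\bar T,\bar{\mathfrak m})$ with base $\bar Y$, level function $\ell$, separation time $\mathrm{sep}$ and transfer operator $P$. For suitable $\vartheta<1$ and $\varepsilon_0>0$ the following hold.

* **(Y1)** We have $P^nf=\sum_aw_a\,f\circ a$, summed over inverse branches, with $|w_a(y)/w_a(y')-1|\le C\vartheta^{\mathrm{sep}(y,y')}$. Let $\|f\|_{\mathcal L}$ be the supremum, over partition elements, of $e^{-\varepsilon_0\ell}$ times the Lipschitz norm for $\vartheta^{\rm sep}$. Then $\|f\|_1\le C\|f\|_{\mathcal L}$ and $\|P^nf-\int f\|_{\mathcal L}\le Ce^{-cn}\|f\|_{\mathcal L}$ [Y, SV].
* **(Y2)** Call a bounded $u$ on $\Delta$ *regular* if $u\circ\hat T^n$ varies by $O(\vartheta^n)$ on stable leaves and $u$ varies by $O(\vartheta^{\rm sep})$ on unstable leaves. Functions which are $\frac12$-Hölder on the continuity domains of $T$ are regular. Let $X=(\kappa,\tau)$, where $\kappa\in\mathbb Z^2$ is the change of cell. Then $X=\bar X+\Theta-\Theta\circ\hat T$, with $\bar X,\Theta$ regular and $\bar X$ constant on stable leaves [SV, DNP].
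* **(Y3)** For $\zeta=(k,b)$ put $P_\zeta f=P(e^{-i\zeta\cdot\bar X}f)$. This has spectral radius less than $1$ for non-zero $\zeta\in[-\pi,\pi]^2\times\mathbb R$ [SV; DN1, App. A; DNP, §3].

Suppose that $|H|\le A$, and that $H$ varies by at most $A\vartheta^{\mathrm{sep}-n}$ within cylinders of length $n$. Pairing preimages bounds the local Lipschitz norm of $P^n(Hf)$ by
$$CA\big(P^n|f|+\vartheta^n\|f\|_{\mathcal L}\,P^ne^{\varepsilon_0\ell}\big).$$
So (Y1) gives
$$\|P^n(Hf)\|_{\mathcal L}\le CA\big(e^{-cn}\|f\|_{\mathcal L}+\|f\|_1\big).\tag{11}$$
Write $\bar X_n$ for Birkhoff sums. For $H=e^{-i\zeta\cdot\bar X_n}$ we may take $A=C(1+|\zeta|)e^{Cn|\mathrm{Im}\,\zeta|}$.

## A.2 Large frequencies

**Lemma 11.** *If $\mathrm{Re}\,k\in[-\pi,\pi]^2$, $|b|$ is large and $|\mathrm{Im}\,\zeta|\le c/\log|b|$, then $\|(I-P_\zeta)^{-1}\|_{\mathcal L}\le C|b|^3$.*

*Proof.* Put $n=\lceil A_0\log|b|\rceil$, with $A_0$ large. We first show, for real $\zeta$, that
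$$\|P_\zeta^nf\|_1\le(1-2c_1)\|f\|_1+|b|^{-2}\|f\|_{\mathcal L}.\tag{12}$$
We may assume that $\|f\|_1=1$ and $\|f\|_{\mathcal L}\le b^2$. Then $\frac12\le P^j|f|\le2$ on $\bar Y$ for $j\ge n/2$.

*Reduction to phases.* Fix $y_0\in\bar Y$, and for $y\in\bar Y$ put
$$Z_a(y)=w_a(y)\,f(ay_0)\,e^{-i\zeta\cdot\bar X_n(ay)}.$$
Replacing $f(ay)$ by $f(ay_0)$ costs $O(\vartheta^nb^2)=o(1)$ in total. We use $\|f\|_1-\|P^n_\zeta f\|_1=\int(P^n|f|-|P_\zeta^nf|)$ and expand $(\sum|Z_a|)^2-|\sum Z_a|^2$. This gives
$$1-\|P_\zeta^nf\|_1\ge c\sum_{a,a'}|Z_a(y_0)||Z_{a'}(y_0)|\int_{\bar Y}\big[1-\cos(\arg Z_a-\arg Z_{a'})\big]\,d\bar{\mathfrak m}-o(1).\tag{13}$$

*Choice of branches.* Choose three typical points of $Y$ on different unstable curves. Each lies in arbitrarily thin bands belonging to iterates of the return map. So we can fix branches $a_1,a_2,a_3\colon\bar Y\to\bar Y$, independent of $b$, with bands $Y_1,Y_2,Y_3$ such that $Y_3$ lies between $Y_1$ and $Y_2$.

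Let $\mathcal A_i$ be the set of branches of length $n$ of the form $a''\circ a_i$. The lower bound on $P^j|f|$ gives $\sum_{\mathcal A_i}|Z_a(y_0)|\ge c$. It therefore suffices to bound the integral in (13) from below for $a\in\mathcal A_1$ and $a'\in\mathcal A_2$.

*Calculation of the phase.* Choose an unstable leaf in the cylinder of $a$, and one in that of $a'$. Their images under $\hat T^n$ are leaves in $Y_1$ and $Y_2$. Let these meet the stable leaf $y$ at $z,z'$, and the stable leaf $y_0$ at $z_0,z_0'$.

By (Y2), $\Theta(z)-\Theta(z')=\sum_{j\ge0}[X(T^jz)-X(T^jz')]$, and $\Theta$ varies by $O(\vartheta^n)$ on each chosen leaf. Hence
$$\bar X_n(ay)-\bar X_n(a'y)=\text{const}+\sum_{j\in\mathbb Z}\big[X(T^jz)-X(T^jz')-X(T^jz_0)+X(T^jz_0')\big]+O(\vartheta^n).$$
The $\kappa$-components cancel term by term. The $\tau$-component is the temporal distance. Up to sign it equals $\oint\sin\varphi\,dr$ around the quadrilateral $z,z',z_0',z_0$, which is its signed area $I(y)$ for $\cos\varphi\,dr\,d\varphi$ [CM, Ch. 6]. Thus
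$$\arg Z_a-\arg Z_{a'}=\text{const}\pm bI(y)+o(1).$$

*Non-concentration.* The difference $|I(y)-I(y')|$ is at least the area of the part of $Y_3$ between the leaves $y$ and $y'$. By bounded distortion of $a_3$, this is at least $c$ times the $\bar{\mathfrak m}$-measure of the leaves between them. So the distribution of $I$ has bounded density and bounded support, uniformly in $a,a'$.

The set where $bI$ is within $\beta$ of a given value modulo $2\pi$ thus has measure at most $C\beta$. The integral in (13) is therefore at least $c$, which proves (12).

*Iteration.* Allowing $|\mathrm{Im}\,\zeta|\le c/\log|b|$ changes $P_\zeta^nf$ by at most $c_1\|f\|_1$ in $L^1$, if $c$ is small. By (11) and (12), $P_\zeta^n$ then contracts the norm $\|f\|_1+c_2|b|^{-1}\|f\|_{\mathcal L}$ by the factor $1-c_1/2$, if $c_2$ is small. Summing the Neumann series, with (11) for the intermediate powers, completes the proof. ∎

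## A.3 Proof of Proposition 4

**Transform in time.** Write points of the flow as $(x,u)$, with $x\in M$ and $0\le u<\tau(x)$. Let $q(x,u)$ be the position when the scatterer of $x$ is in cell $0$. Define
$$F^\zeta=e^{-i\zeta\cdot\Theta}\int_0^{\tau}Fe^{ik\cdot q+ibu}\,du,\qquad G^\zeta=e^{i\zeta\cdot\Theta}\int_0^\tau Ge^{-ik\cdot q-ibu}\,du .$$
These are regular, with norms $O((1+|b|)\|F\|)$ and $O((1+|b|)\|G\|)$.

Decompose $C_k(t)$ according to the number $n\geq0$ of collisions. The same sum defines a bounded extension to $t<0$, vanishing for $t<-\max\tau$. For $\mathrm{Im}\,b<-|\mathrm{Im}\,k|$,
$$\hat C(\zeta):=\int e^{-ibt}C_k(t)\,dt=\frac1{\bar\tau}\sum_{n\ge0}\int F^\zeta\,(G^\zeta\circ\hat T^n)\,e^{-i\zeta\cdot\bar X_n}\,d\mathfrak m .$$

**Reduction to the quotient.** Average $F^\zeta\circ\hat T^j$ over cylinders of length $2j$ and take successive differences. On the natural extension this gives $F^\zeta=\sum_{j\ge0}F_j\circ\hat T^{-j}$. Each $F_j$ is constant on cylinders of length $2j$ and has size $O(\vartheta^j(1+|b|)\|F\|)$. Decompose $G^\zeta$ in the same way, and put
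$$F^*=\sum_jP^{2j}\big(F_je^{-i\zeta\cdot\bar X_j\circ\bar T^j}\big),\qquad G^*=\sum_lG_le^{-i\zeta\cdot\bar X_l}.$$
For $|\mathrm{Im}\,\zeta|\le c$, the first series converges in $\mathcal L$ by (11), and the second converges uniformly.

For $n\ge j+l$, the term $(n,j,l)$ of $\hat C$ pairs $P_\zeta^{n-j-l}$ of the $j$th term of $F^*$ with the $l$th term of $G^*$. The terms with $n<j+l$ sum to a holomorphic function $E$. Hence
$$\bar\tau\,\hat C(\zeta)=\int G^*\,(I-P_\zeta)^{-1}F^*\,d\bar{\mathfrak m}+E(\zeta),\tag{14}$$
with $\|F^*\|_{\mathcal L}\|G^*\|_\infty+|E|\le C(1+|b|)^2\|F\|\|G\|$.

**The pole.** Near $\zeta=0$, the operator $P_\zeta$ has a simple leading eigenvalue $\lambda(\zeta)$, with $\partial_b\lambda(0)=-i\bar\tau\neq0$. So $\lambda(k,b)=1$ has a unique small holomorphic solution $b(k)$. We put $s(k)=ib(k)$.

Consider the curve $\mathrm{Im}\,b=c/\log(2+|\mathrm{Re}\,b|)$. Choose $c$ small, and then $k_0$ small. By (Y3), compactness and Lemma 11, (14) continues up to this curve with the single pole $b(k)$. On the curve it is $O((1+|b|)^5\|F\|\|G\|)$. This holds for $|k|\le k_0$ as long as $|\mathrm{Im}\,k|\le c/\log(2+|\mathrm{Re}\,b|)$. For the remaining real $k$ the same is true with a smaller $c$ and no pole.

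**Inversion.** Let $|\mathrm{Im}\,k|\le1/t$. A time shift of size $r$ involves a collision only with probability $O(r)$. So near time $t$ the function $C_k$ is Lipschitz, with constant $C\|F\|\|G\|$.

Convolve it in time with a Gaussian of width $\varepsilon=e^{-c_3\sqrt t}$. This changes $C_k(t)$ by $O(\varepsilon\|F\|\|G\|)$, and the result is
$$\frac1{2\pi}\int_{\mathrm{Im}\,b=-2/t}e^{ibt-\varepsilon^2b^2/2}\,\hat C(k,b)\,db .$$

Move the part $|\mathrm{Re}\,b|\le\varepsilon^{-2}$ of the contour up to the curve above. Because of the Gaussian factor, the tails and the connecting segments contribute $O(\varepsilon\|F\|\|G\|)$. The shifted part is at most
$$C\varepsilon^{-12}\exp(-c\sqrt t/c_3)\,\|F\|\|G\|,$$
which is $O(e^{-c\sqrt t}\|F\|\|G\|)$ if $c_3$ is small.

The residue contributes $(1+O(\varepsilon^2))e^{ts(k)}\mathcal B_k(F,G)$, which defines $\mathcal B_k$. It has rank one because the eigenvalue is simple. Mixing of the flow gives $\mathcal B_0(F,G)=\mu(F)\mu(G)$.

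**The dispersion relation.** For complex $|k|\le1/t$ we now have
$$\log C_k(t;1,1)=ts(k)+\log\mathcal B_k(1,1)+O(e^{-c\sqrt t}).$$
By Cauchy's estimates, each Taylor coefficient of $s$ is the limit of that of $t^{-1}\log C_k(t;1,1)$. The latter is even by time reversal, and its quadratic part tends to $-k\cdot Dk$. ∎
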